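# Three-dimensional hydrogen in elliptically polarized microwaves: Nonspreading wave packets with almost exponential lifetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonspreading wave packets are proved to exist in the three-dimensional hydrogen atom driven by resonant microwaves of any ellipticity other than linear. The result holds for almost every scaled field amplitude at which the guiding classical orbit is linearly stable, and for all sufficiently large principal quantum numbers $n$. The packets follow the orbit for times of order $\exp(n/\ln^\kappa n)$, with $\kappa$ an absolute constant. They give rise to at least a constant times $(n/\ln^\kappa n)^3$ exact Floquet resonances with ionization rates below $\exp(-n/\ln^\kappa n)$. Their quasienergies are obtained with a controlled error.

## I. INTRODUCTION

Take a Rydberg electron with principal quantum number $n$ and drive it at its Kepler frequency $1/n^3$. Classically, the field can lock the electron to a stable periodic orbit. Quantum mechanically, one expects a wave packet that follows this orbit and recovers its shape after each period, until it is lost by ionization.

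Such packets were found for circular [1] and linear [2] polarization, and their theory is reviewed in [3]. Sacha and Zakrzewski [4] treated elliptical polarization in a planar model of the atom. They quantized a first-order resonant Hamiltonian and compared it with a numerical diagonalization at $n_0=21$. They found one packet rotating with the field and, at small ellipticity, another rotating against it. Both the third dimension and the ionization were left open. Experiments have since carried a packet from linear to circular polarization [5].

What is known about the lifetimes comes from numerical calculations and from models of chaos-assisted and resonance-assisted tunneling [6,7]. These indicate a roughly exponential decrease of the ionization rate with $n$, with large fluctuations. We know of no proof of such a decrease, even for circular polarization.

On the mathematical side, Boscaggin and Ortega [8] determined the linear stability of the planar classical orbits in weak fields. For autonomous systems, a nonresonant stable orbit carries approximate eigenstates with errors smaller than any power of Planck's constant $h$ [9]. Optimally truncated normal forms, near a potential minimum or on KAM tori, give errors $\exp(-ch^{-a})$ with a fixed $a<1$ [10,11]. In the present problem $h=1/n$.

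This paper treats the three-dimensional atom with the exact Coulomb potential, at a fixed scaled amplitude, and reaches the exponent $a=1$ up to logarithms. We stop the normal form at the low order $\ln n$. After a small set of amplitudes is removed, the remainder is far smaller than all level spacings. It also has short range in the quantum numbers, so the eigenvectors decay exponentially across nearly $n$ levels.

Several tools are borrowed. The nondegeneracy condition is of Rüssmann's type [12], and parameters are removed to separate semiclassical levels in [13]. The exponential weights are those of Combes and Thomas [14]. The passage from approximate states to resonances adapts the argument of Tang and Zworski [15]. No numerical calculation is used.

## II. THE CLASSICAL ORBIT AND ITS QUANTIZATION

Let the microwaves have frequency $\omega=n^{-3}$ and amplitude $Fn^{-4}$ in atomic units, so that $F$ is the scaled amplitude called $F_0$ in [4]. With lengths in units of $n^2$ and time in units of $1/\omega$, the Schrödinger equation is

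$$ih\,\partial_t\psi=\Big[-\frac{h^2}{2}\Delta-\frac1{|x|}+F\,x\cdot e(t)\Big]\psi,\qquad e(t)=(\cos t,\alpha\sin t,0),\quad h=\frac1n. \tag{2.1}$$

Its propagator is $U(t,s)$. Quasienergies are measured in units of $\omega$ and are defined modulo 1. The letters $C,c$ denote positive constants independent of $n$. For integer vectors, $|m|=\sum|m_i|$. We put

$$f=\tfrac12F(1+\alpha),\qquad g=\tfrac12F(1-\alpha),\qquad U_p=\tfrac14F^2(1+\alpha^2).$$

### A. The orbit

**Lemma 1.** *For $-1<\alpha\le1$ and small $F$, there is a $2\pi$-periodic classical orbit $q(t)$ in the polarization plane, analytic in $F$ and equal to $(\cos t,\sin t,0)$ at $F=0$. Its Floquet multipliers are $e^{\pm2\pi i\nu_j}$, where*

$$\begin{aligned}\nu_1^2&=3f+O(F^2),\\ \nu_2^2&=f^2-\tfrac1{16}g^2+\tfrac{13}3f^3-\tfrac5{24}fg^2+O(F^4),\\ \nu_3^2&=\tfrac14(f^2-g^2)\big(1-\tfrac16f\big)+O(F^4).\end{aligned}\tag{2.2}$$

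*The third pair describes motion perpendicular to the plane. The negative of the mean Lagrangian along the orbit is*

$$\mathcal E=-\tfrac32+f+\tfrac16f^2+\tfrac{19}{48}g^2+O(F^3). \tag{2.3}$$

The derivation is in Appendix A. The in-plane stability condition $g<4f$ agrees with [8].

Fix $0<\alpha\le1$, and continue the orbit analytically in $F>0$ as far as possible without collisions. Let $\mathcal S_\alpha$ be the set of amplitudes at which all its multipliers lie on the unit circle. By (2.2), $\mathcal S_\alpha$ contains all small $F$. For $\alpha=1$ it is the known stability range $0<F\le\frac19(9/8)^{1/3}\approx0.1156$ [1,3].

Where the multipliers are simple and of modulus one, the variational equation has solutions $\xi_j=e^{i\Omega_jt}u_j(t)$, $j=1,2,3$, with periodic $u_j$ and

$$\bar\xi_j\cdot\dot\xi_k-\dot{\bar\xi}_j\cdot\xi_k=2i\delta_{jk},\qquad \xi_j\cdot\dot\xi_k-\dot\xi_j\cdot\xi_k=0.$$

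They can be chosen locally analytic in $F$. Write $\Omega=(\Omega_1,\Omega_2,\Omega_3)$, and let $4\pi\Omega_0$ be the increase of $\arg\det(\xi_1,\xi_2,\xi_3)$ over a period.

**Lemma 2.** *Almost every point of $\mathcal S_\alpha$ is interior to a compact interval $I\subset\mathcal S_\alpha$ on which the multipliers are simple and:*

*(i) for each $l\in\mathbb R^3$ there is $p\in\{1,2,3\}$ with $|l\cdot\partial_F^p\Omega|\ge c|l|$ throughout $I$;*

*(ii) $|\partial_F(\mathcal E-U_p)|\ge c$.*

*Proof.* By (2.2), $\nu_2^2/\nu_3^2$ is a positive constant times

$$1+f\Big[\frac{\frac{13}3f^2-\frac5{24}g^2}{f^2-\frac1{16}g^2}+\frac16\Big]+O(F^2).$$

The bracket is positive because $g<f$, so this ratio is not constant. Since $\nu_1$ is of order $F^{1/2}$ and $\nu_2,\nu_3$ are of order $F$, the functions $1,\nu_1,\nu_2,\nu_3$ are linearly independent over $\mathbb R$.

The multipliers are distinct for small $F$, so the discriminant of the monodromy matrix has isolated zeros. Away from them, a point of $\mathcal S_\alpha$ is interior to $\mathcal S_\alpha$, because simple multipliers cannot leave the unit circle.

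Suppose a linear relation among $1,\Omega_1,\Omega_2,\Omega_3$ held near such a point. Continue it to small $F$ along a complex path avoiding the zeros of the discriminant. The $\Omega_j$ become the $\nu_j$, up to order, signs and integers, which gives a contradiction.

Thus the analytic functions $\partial_F\Omega_j$ are linearly independent, and their Wronskian has isolated zeros. Near any other point, (i) follows by continuity. Finally, $\mathcal E-U_p$ is analytic and nonconstant by (2.3), which gives (ii). ∎

### B. The moving frame

Let $\mathcal A(t)$ be the classical action along the orbit, so that $\mathcal A(t+2\pi)=\mathcal A(t)-2\pi\mathcal E$. Substitute

$$\psi=h^{-3/4}e^{i[\mathcal A+\dot q\cdot(x-q)]/h}\,\varphi(t,y),\qquad y=(x-q)/\sqrt h. \tag{2.4}$$

The terms of degree 0 and 1 in $y$ cancel. What remains is a quadratic Hamiltonian $H_2(t)$ and the Taylor series $\sum_{j\ge1}W_j$. Here $W_j$ is $h^{j/2}$ times the term of degree $j+2$ in the expansion of $-1/|q+y|$.

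The solutions $\xi_j$ determine an orthonormal basis of Gaussians times polynomials that solve the Schrödinger equation for $H_2(t)$ [16]. Removing their Floquet phases gives a periodic basis $|m\rangle$, $m\in\mathbb N_0^3$, with ladder operators $a_j,a_j^\dagger$ and number operators $N_j$. In this basis,

$$K_0:=-i\partial_t+H_2(t)=-i\partial_t+\Omega_0+\Omega\cdot N,\qquad y=\tfrac1{\sqrt2}\sum_j(\bar u_ja_j+u_ja_j^\dagger).$$

The gradient $\nabla_y$ is also linear in $a,a^\dagger$, with periodic coefficients.

### C. The normal form

Set $L=\lceil\ln n\rceil$. Call a subinterval $I'\subset I$ *good* if, on it,

$$|k+l\cdot\Omega|\ge L^{-18}\qquad(k\in\mathbb Z,\ l\in\mathbb Z^3,\ 0<|l|\le L+2). \tag{2.5}$$

For a coefficient $b=\sum_kb_k(F)e^{ikt}$ define the submultiplicative norm

$$|b|_*=\sum_k\sum_{p=0}^3\frac1{p!}\sup_{I'}|\partial_F^pb_k|.$$

For a normally ordered polynomial $A=\sum b_{\beta\gamma}(a^\dagger)^\beta a^\gamma$ and a parameter $M$, put

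$$\|A\|_M=\sum|b_{\beta\gamma}|_*\,M^{(|\beta|+|\gamma|)/2-1}.$$

If $\varphi$ contains only states with $|m|\le M-\deg A$, each ladder operator contributes at most $\sqrt M$. Hence

$$\|A\varphi\|\le M\|A\|_M\|\varphi\|. \tag{2.6}$$

**Lemma 3.** *On a good interval there are anti-Hermitian polynomials $S_j$ and Hermitian polynomials $Z_j,R_j$, of degree at most $j+2$, with the following properties. For $S(\lambda)=\sum_{j\le L}\lambda^jS_j$, as formal series in $\lambda$,*

$$e^{S(\lambda)}\Big(K_0+\sum_j\lambda^jW_j\Big)e^{-S(\lambda)}=K_0+\sum_{j\le L}\lambda^jZ_j+\sum_{j>L}\lambda^jR_j. \tag{2.7}$$

*The $Z_j$ are time independent and diagonal, and $Z_1=0$. Each $S_j$ and $Z_j$ is $h^{j/2}$ times a polynomial independent of $n$. If $J\ge L$ and $(L+2)(J+2)\le M$, then for $j\le J$ the norms $\|\cdot\|_M$ of $W_j$, $S_j$, $[S_j,K_0]$, $Z_j$ and $R_j$ are at most $\eta^j$, where*

$$\eta=CL^{77}(M/n)^{1/2}.$$

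The proof is in Appendix B.

## III. RESULTS AND DISCUSSION

A Floquet resonance is a discrete eigenvalue of the complex-dilated one-period propagator (Appendix C). We write it as a complex quasienergy $\varepsilon-i\Gamma/2$, where $\Gamma$ is the ionization rate in units of $\omega$. Put

$$\Lambda=n/(\ln n)^{162}.$$

**Theorem.** *Let $0<\alpha\le1$. For almost every $F\in\mathcal S_\alpha$, the following holds for all sufficiently large integers $n$ and all $m\in\mathbb N_0^3$ with $|m|\le\Lambda$.*

*(a) There are a real number $\varepsilon_m$ and a wave function $\psi_m(t)$, supported in $|x-q(t)|\le1/\ln n$, such that $\|\psi_m(0)\|=1$, $\psi_m(t+2\pi)=e^{-2\pi i\varepsilon_m}\psi_m(t)$, and*

$$\|U(t,0)\psi_m(0)-\psi_m(t)\|\le(1+|t|)\,e^{-\Lambda}\qquad\text{for all }t.$$

*(b) There is a Floquet resonance with $|\varepsilon-\varepsilon_m|\le e^{-\Lambda}$ and $0\le\Gamma\le e^{-\Lambda}$. Different $m$ give different resonances.*

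*(c) For fixed $m$,*

$$\varepsilon_m=n\mathcal E+\Omega_0+\Omega\cdot m+O(1/n).$$

*Up to a phase, $\psi_m(t)$ differs in norm by $O(n^{-1/2})$, uniformly in $t$, from the packet (2.4) with $\varphi=|m\rangle$. That packet has width of order $n^{-1/2}$.*

The exponent 162 has not been optimized.

For small $F$ the quasienergies take the form

$$\varepsilon_m=n\mathcal E-\sum_{j=1}^3\nu_j\big(m_j+\tfrac12\big)+O(1/n)\pmod1, \tag{3.1}$$

with $\nu_j>0$ and $\mathcal E$ given by (2.2) and (2.3). Indeed, the signs in $\Omega_j\equiv\pm\nu_j$ and the winding number entering $\Omega_0$ are locally constant in $(\alpha,F)$. They can therefore be read off at $\alpha=1$, where the signed oscillator frequencies in the rotating frame are $-\nu_1$, $1-\nu_2$ and $1-\nu_3$ [1,3]. The term $f$ in $\mathcal E$ is the first-order resonant coupling of [4], evaluated on the circular orbit.

The proofs of (a) and (c) also apply to the planar model of [4], with half-integer $n$. There one needs only the independence of $1,\nu_1,\nu_2$, which follows from their orders in $F$. Both statements then hold for every $-3/5<\alpha\le1$ and almost every small $F$.

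After a reflection, negative $\alpha$ describes the orbit rotating against the field. The second packet of [4], which disappeared near ellipticity 0.45 at $n_0=21$, thus exists in the plane up to ellipticity $3/5$ when $n$ is large. In three dimensions its orbit is unstable in weak fields, since (2.2) gives $\nu_3^2\simeq\alpha F^2/4<0$.

We now prove the theorem. It suffices to work on one interval $I$ of Lemma 2, since countably many of them cover almost all of $\mathcal S_\alpha$. Choose

$$M=\lfloor nL^{-160}\rfloor,\qquad J=\lfloor M/(2L)\rfloor.$$

Then $\eta\le CL^{-3}$, and each of $M\eta$, $\Lambda$ and $\ln n$ is $o(J)$.

### A. Separation of the levels

We use the standard sublevel estimate [17]: if $|u^{(p)}|\ge c$ on an interval, the set where $|u|\le\delta$ has measure at most $C_p(\delta/c)^{1/p}$.

Let $\mathcal N_L\subset I$ be the set where $|k+l\cdot\Omega|<2L^{-18}$ for some pair $(k,l)$ in (2.5). At most $CL^4$ pairs contribute, each with measure at most $CL^{-6}$ by Lemma 2. Hence $|\mathcal N_L|\le CL^{-2}$, and almost every $F$ lies outside $\mathcal N_L$ for all large $L$, by the Borel–Cantelli lemma.

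Divide $I$ into at most $CL^{20}$ intervals of length at most $L^{-20}$. On each of them $l\cdot\Omega$ varies by at most $CL^{-19}$. Every such interval not contained in $\mathcal N_L$ is therefore good.

On a good interval put $Z=\sum_{j\le L}Z_j$, with diagonal elements $Z(m)$, and

$$E(m)=\Omega_0+\Omega\cdot m+Z(m).$$

The diagonal element of $(a^\dagger)^\beta a^\beta$ is a product of falling factorials. It changes by at most $|\beta|M^{|\beta|-1}$ when one $m_i\le M$ changes by one. For $|m|,|m'|\le J$ and $p\le3$, Lemma 3 thus gives

$$|\partial_F^p[Z(m)-Z(m')]|\le C\eta|m-m'|,\qquad|\partial_F^pZ(m)|\le CM\eta.$$

By Lemma 2, if $m\ne m'$, one of the first three derivatives of $E(m)-E(m')$ has modulus at least $c/2$ throughout the interval. Also, the first derivative of $n(\mathcal E-U_p)+E(m)$ has modulus at least $cn/2$.

Now remove the amplitudes that violate either of the conditions

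$$\operatorname{dist}\big(E(m)-E(m'),\mathbb Z\big)\ge n^{-30},\qquad\operatorname{dist}\big(n(\mathcal E-U_p)+E(m),\mathbb Z\big)\ge n^{-30}, \tag{3.2}$$

for some $m\ne m'$ with $|m|,|m'|\le J$. There are at most $Cn^7$ choices of interval, states and nearest integer. Each removes measure at most $Cn^{-10}$, so the total is summable in $n$.

Consequently, almost every $F\in I$ lies in a good interval and satisfies (3.2) for all large $n$. Fix such an $F$.

### B. Exponential decay in the quantum numbers

Let $\Pi$ project on the states with $|m'|\le J$. Put $R=\sum_{L<j\le J}R_j$ and $|N|=N_1+N_2+N_3$. Norms of periodic functions will include the mean square over a period.

Since $R_j$ changes $|m'|$ by at most $j+2$, Eq. (2.6) gives, for large $n$,

$$\|R\Pi\|,\ \ \|e^{|N|}R\,e^{-|N|}\Pi\|\le M\sum_{j>L}e^{j+2}\eta^j\le n^{-100}. \tag{3.3}$$

Consider the self-adjoint operator $K_0+Z+\Pi R\Pi$ on periodic functions with values in the range of $\Pi$. Without its last term, the eigenvalues are $k+E(m')$, $k\in\mathbb Z$. By (3.2), $E(m)$ is simple and at least $n^{-30}$ away from the others.

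The Neumann series for the resolvent converges on the circle of radius $n^{-30}/2$ about $E(m)$. By (3.3) it still converges after conjugation with $e^{|N|}$, which commutes with $K_0+Z$. Integrating over the circle gives a real eigenvalue $\mu_m$ and a normalized eigenvector $\chi$ with

$$|\mu_m-E(m)|\le n^{-100},\qquad\|\chi-|m\rangle\|\le Cn^{-70},\qquad\|e^{|N|}\chi\|\le Ce^{|m|}. \tag{3.4}$$

The vector $\chi(t)$ solves a finite-dimensional Schrödinger equation, so $\|\chi(t)\|=1$ at every time. For $|m|\le\Lambda$, the only error in the untruncated equation is

$$\|(K_0+Z+R-\mu_m)\chi\|=\|(1-\Pi)R\chi\|\le e^{-J}\|e^{|N|}R\chi\|\le e^{-J+o(J)}. \tag{3.5}$$

### C. Return to the Coulomb problem

Let $\hat\Pi$ project on $|m'|\le M/2$, and set $\mathcal U(\lambda)=\exp[-\hat\Pi S(\lambda)\hat\Pi]$. This operator is entire in $\lambda$ and unitary at $\lambda=1$. Let $W(\lambda)$, $Z(\lambda)$ and $R(\lambda)$ be the series in (2.7), cut at order $J$, and define

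$$\Phi(\lambda)=\Big([K_0,\mathcal U(\lambda)]+W(\lambda)\,\mathcal U(\lambda)-\mathcal U(\lambda)\big(Z(\lambda)+R(\lambda)\big)\Big)\chi.$$

A term of total order at most $J$ raises $|m'|$ by at most $3J$. Since $4J\le M/2$, such terms are unaffected by $\hat\Pi$. Equation (2.7) therefore gives $\Phi(\lambda)=O(\lambda^{J+1})$.

On the circle $|\lambda|=e$, Lemma 3 and (2.6) bound both $\hat\Pi S\hat\Pi$ and its commutator with $K_0$ by $CM\eta=o(J)$. Hence $\|\Phi(\lambda)\|\le e^{o(J)}$ there. The Schwarz lemma gives $\|\Phi(1)\|\le e^{-J+o(J)}$. Together with (3.5), this shows that $\varphi=\mathcal U(1)\chi$ satisfies

$$\Big\|\Big(K_0+\sum_{j\le J}W_j-\mu_m\Big)\varphi\Big\|\le e^{-J+o(J)}. \tag{3.6}$$

Multiply $\varphi$ by a smooth cutoff that equals 1 for $\sqrt h|y|\le1/(2L)$ and vanishes for $\sqrt h|y|\ge1/L$. Since $\varphi$ contains only states with $|m'|\le M/2$,

$$\|(\sqrt h|y|)^k\varphi\|\le(C\sqrt{hM})^k\le(CL^{-80})^k\qquad(k\le J+3).$$

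The same bound holds for $\nabla_y\varphi$ with an additional factor $C\sqrt M$.

On the support of the cutoff, the Taylor remainder of the Coulomb potential is at most $n(C\sqrt h|y|)^{J+3}$. Where the cutoff differs from 1, we have $1\le(2L\sqrt h|y|)^J$. Thus the Taylor remainder, the commutator of the cutoff with $\Delta_y$, and the discarded part of $\varphi$ each contribute at most $n^C(CL^{-79})^J\le e^{-J}$.

Insert $e^{-i\mu_mt}$ times the cut-off function into (2.4) and normalize. This defines $\psi_m$, with $\varepsilon_m=n\mathcal E+\mu_m$. It solves (2.1), divided by $h$, with a root-mean-square error $e^{-J+o(J)}$ over each period. Duhamel's formula proves (a).

For (c), apply Lemma 3 again with $M=L^3$ and $J=L$, so that $\eta\le CL^{79}n^{-1/2}$. For fixed $m$, the orders $j\ge3$ contribute $o(1/n)$ to $Z(m)$ and to $S(1)|m\rangle$. The first two orders are fixed polynomials times $h^{j/2}$, and $Z_1=0$. Hence $Z(m)=O(1/n)$ and

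$$\|\mathcal U(1)|m\rangle-|m\rangle\|\le\|S(1)|m\rangle\|=O(n^{-1/2}).$$

Since $\|\partial_t\chi\|\le Cn$, Eq. (3.4) also makes $\chi(t)-|m\rangle$ uniformly $O(n^{-30})$. This proves (c).

Part (b) is proved in Appendix C. ∎

## IV. CONCLUSIONS

The packet that rotates with the field exists in the three-dimensional atom for every nonlinear polarization, at almost every amplitude where its orbit is linearly stable. It belongs to a family of about $\Lambda^3/6$ Floquet resonances whose ionization rates are at most $e^{-\Lambda}$. The exponential decrease suggested by numerical work is thereby established as an upper bound, up to a power of $\ln n$ in the exponent.

The result is asymptotic. The value of $n$ at which it sets in depends on $F$ and $\alpha$, and the proof gives no useful estimate at $n=21$. It also gives no lower bound on the rates. Whether the logarithms can be removed remains open.

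## V. APPENDIX

### A. Proof of Lemma 1

Identify the plane with $\mathbb C$ and write $q=e^{it}\zeta$. Newton's equation becomes

$$\ddot\zeta+2i\dot\zeta-\zeta+\zeta^{-1/2}\bar\zeta^{-3/2}=-f-ge^{-2it}.$$

Put $\zeta=1+w$, with $w=\sum_{k\text{ even}}w_ke^{ikt}$ and real $w_k$. Then

$$\big[(k+1)^2+\tfrac12\big]w_k+\tfrac32w_{-k}=f\delta_{k,0}+g\delta_{k,-2}+\big(\tfrac38w^2+\tfrac34w\bar w+\tfrac{15}8\bar w^2+\cdots\big)_k.$$

The left side is $3w_0$ for $k=0$. On each pair $\pm k\ne0$ its determinant is $k^2(k^2-1)\ne0$. The implicit function theorem gives an analytic solution. Up to $O(F^3)$,

$$w_0=\frac f3+\frac{f^2}9+\frac{7g^2}{576},\qquad w_2=-\frac g8+\frac{11fg}{96},\qquad w_{-2}=\frac{19g}{24}+\frac{7fg}{288},$$

and the other harmonics are $O(F^2)$. Stationarity of the action gives $\partial_f\mathcal E=1+w_0$ and $\partial_g\mathcal E=w_{-2}$, and hence (2.3).

The variational equations involve $P=|\zeta|^{-3}$ and $Q=\zeta^2|\zeta|^{-5}$. To the same order, their Fourier coefficients are

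$$P_0=1-f+\tfrac13f^2+\tfrac23g^2,\qquad P_{\pm2}=-g+\tfrac98fg,$$

$$Q_0=1-f+\tfrac13f^2-\tfrac{25}{144}g^2,\qquad Q_2=-\tfrac{23}{12}g+\tfrac{39}{16}fg,\qquad Q_{-2}=-\tfrac1{12}g-\tfrac3{16}fg.$$

Each elimination below is a Lyapunov–Schmidt reduction, analytic in $F$ and in the exponent $s$. The reduced determinants are even in $s$.

The perpendicular motion obeys $\ddot z+Pz=0$. Insert $z=\sum_{k\text{ odd}}z_ke^{i(k+s)t}$ and eliminate $|k|\ge3$. Through second order, this leaves a $2\times2$ matrix with diagonal entries $P_0-(1\pm s)^2+g^2/8$ and off-diagonal entry $P_2$. Its determinant vanishes at $s^2=\nu_3^2$, as given in (2.2).

An in-plane variation $e^{it}X$ obeys $\ddot X+2i\dot X-X=\frac12PX+\frac32Q\bar X$. Let $v_k$ be the coefficient of $e^{i(k+s)t}$ in $(X,\bar X)$. Omitting higher harmonics, which do not contribute at the required order,

$$\mathsf M(k+s)v_k+\mathsf Cv_{k-2}+\mathsf C^Tv_{k+2}=0,$$

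$$\mathsf M(\sigma)=\begin{pmatrix}(\sigma+1)^2+\frac12P_0&\frac32Q_0\\ \frac32Q_0&(\sigma-1)^2+\frac12P_0\end{pmatrix},\qquad\mathsf C=\frac12\begin{pmatrix}P_2&3Q_2\\3Q_{-2}&P_2\end{pmatrix}.$$

Even $k$ give $3f-s^2+O(F^2+s^4)=0$, which determines $\nu_1$.

For odd $k$, the kernel at $F=s=0$ is spanned by $(1,-3)$ at $k=1$ and $(-3,1)$ at $k=-1$. Complete the basis with $(0,1)$ at $k=1$ and $(1,0)$ at $k=-1$. At first order, the first null vector has two couplings outside the kernel:

- to $(1,0)$ at $k=-1$, with matrix element $-g/8$ and diagonal element $1/2$;
- to $k=3$, through the vector $g(65,11)/8$.

Eliminating them lowers its diagonal entry by $g^2/32$ and $131g^2/32$, respectively. The second null vector is treated symmetrically. The reduced matrix has diagonal entries

$$\pm4s+10s^2+4f-\tfrac43f^2+\tfrac{37}{48}g^2$$

and off-diagonal entry $-g-\frac94fg$. Its determinant vanishes when

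$$s^2(1-5f)=f^2-\tfrac1{16}g^2-\tfrac23f^3+\tfrac5{48}fg^2+O(F^4),$$

which gives $\nu_2^2$. ∎

### B. Proof of Lemma 3

Normal ordering reads

$$a^\gamma(a^\dagger)^\beta=\sum_kk!\binom\gamma k\binom\beta k(a^\dagger)^{\beta-k}a^{\gamma-k},\qquad k!\binom\beta k\le|\beta|^{|k|}.$$

For polynomials of degrees $p$ and $p'$ it follows that $\|AA'\|_M\le M(1+p'/M)^p\|A\|_M\|A'\|_M$. The terms with $k=0$ cancel in a commutator, which lowers the degree by two. Hence

$$\|[A,A']\|_M\le4pp'\|A\|_M\|A'\|_M\qquad(pp'\le M). \tag{5.1}$$

The orbit avoids the nucleus and is analytic in $(t,F)$. Cauchy's estimates and the product bound therefore give $\|W_j\|_M\le(C_1\rho)^j$, where $\rho=(M/n)^{1/2}$.

Put $G=[S,K_0]=\sum_{j\le L}\lambda^jG_j$. The left side of (2.7) equals $K_0+G+\sum_j\lambda^jB_j$, where

$$\sum_j\lambda^jB_j=\sum_{r\ge1}\frac{\operatorname{ad}_S^rG}{(r+1)!}+\sum_{r\ge0}\frac{\operatorname{ad}_S^rW}{r!}.$$

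The polynomial $B_j$ involves only $S_i$ and $G_i$ with $i<j$.

For $j\le L$, let $Z_j$ be the time-independent part of $B_j$ with $\beta=\gamma$, and put $G_j=Z_j-B_j$. Obtain $S_j$ by dividing the coefficient of $e^{ikt}(a^\dagger)^\beta a^\gamma$ in $G_j$ by $-[k+\Omega\cdot(\beta-\gamma)]$. For $j>L$, put $R_j=B_j$.

The degrees, the Hermiticity properties and the powers of $h$ follow by induction. Also $Z_1=0$, because $B_1=W_1$ is odd. By (2.5), the reciprocal of each divisor has norm at most $D=CL^{3+4\cdot18}=CL^{75}$. Thus $\|S_j\|_M\le D\|G_j\|_M$.

Set $\Theta=4(L+2)^2D$ and $\lambda_0=1/(9C_1\Theta\rho)$. Then

$$w_*:=\sum_{j\ge1}(C_1\rho\lambda_0)^j\le\frac1{8\Theta}.$$

Let $b_j=\sum_{i\le j}\|B_i\|_M\lambda_0^i$. The norms of $G_i$ and $Z_i$ do not exceed that of $B_i$. For $j\le L$, Eq. (5.1) therefore gives

$$b_j\le(e^{\Theta b_{j-1}}-1)b_{j-1}+e^{\Theta b_{j-1}}w_*.$$

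Since $\frac14(e^{1/4}-1)+\frac18e^{1/4}<\frac14$, induction yields $\Theta b_L\le1/4$.

At any order $j\le J$, a commutator with $S_i$ costs at most a factor $4(L+2)(j+2)\|S_i\|_M$. Hence

$$\|B_j\|_M\lambda_0^j\le\exp\Big[\frac{j+2}{L+2}\,\Theta b_L\Big](b_L+w_*)\le2^j.$$

Also $\|S_j\|_M\lambda_0^j\le Db_L\le1$. All the bounds follow with $\eta=2/\lambda_0\le CL^{77}\rho$. ∎

### C. The resonances

*Complex dilation.* The framework is that of [18]; we need estimates with explicit dependence on $n$. Put $b(t)=(\sin t,-\alpha\cos t,0)$ and $p=-ih\nabla$. Removing the factor $\exp[-inFx\cdot b-\frac{in}2F^2\int_0^t|b|^2]$ from $\psi$ gives the case $\theta=0$ of

$$H_\theta(t)=\tfrac12e^{-2\theta}p^2-e^{-\theta}\big(Fb(t)\cdot p+1/|x|\big).$$

This shifts quasienergies by $-nU_p$.

For $\theta=i\vartheta$ with $0\le\vartheta\le n^{-3}$, Hardy's inequality $\|u/|x|\|\le2n\|pu\|$ gives

$$\operatorname{Im}\langle u,H_\theta u\rangle\le-\tfrac12\sin2\vartheta\,\|pu\|^2+Cn\vartheta\|pu\|\|u\|\le Cn^2\vartheta\|u\|^2.$$

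The domain is the Sobolev space $H^2$ at all times. By Kato's theorem [19], the forward propagators exist and preserve $H^2$. The inequality bounds them over one period, uniformly in $n$ and $\vartheta$.

Write $V_\theta$ for the one-period propagator and $V_\theta^0$ for its counterpart without the Coulomb term. Since $b$ has zero mean, $V^0_\theta=\exp(-i\pi ne^{-2\theta}p^2)$. This operator is normal. Its spectrum is the spiral

$$\Sigma=\{\exp(-ie^{-2i\vartheta}s):s\ge0\}\cup\{0\}.$$

Over a time $\tau\le2\pi$, the free propagator is a Fourier multiplier bounded by $C\exp(-\tau\vartheta hk^2/2)$. Multiplying it by $1/|x|$ gives an operator of norm $O(\tau^{-1/2})$ at fixed $n$ and $\vartheta>0$. The Dyson series for $V_\theta$ therefore converges in norm and is analytic in $\theta$. Duhamel's formula on $H^2$ shows that $V_{i\vartheta}\to V_0$ strongly as $\vartheta\downarrow0$.

From now on take $\vartheta=n^{-3}$. Split $1/|x|$ into an $L^2$ part and an $L^4$ part. Apply the Kato–Seiler–Simon inequality $\|u(x)v(-i\nabla)\|_r\le C\|u\|_r\|v\|_r$, valid for Schatten norms with $r\ge2$ [20]. Duhamel's formula then gives

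$$\|V_\theta-V_\theta^0\|_4\le Cn\int_0^{2\pi}(\tau\vartheta h)^{-3/4}d\tau\le Cn^4. \tag{5.2}$$

The resonances are the discrete eigenvalues of $V_\theta$ off $\Sigma$, written as $\exp[-2\pi i(\varepsilon-nU_p)-\pi\Gamma]$.

*The matrix element.* Let $\psi$ be the packet of Sec. III C at $t=0$, in the present gauge and without the cutoff. Put $z_0=e^{-2\pi i(\varepsilon_m-nU_p)}$ and $\delta=e^{-J/2}$. The estimates of that section give

$$\|\psi\|=1,\qquad\|(V_0-z_0)\psi\|\le\delta.$$

In the moving frame, the dilation generator is a quadratic polynomial in $a,a^\dagger$. Its $j$th power applied to $\psi$ has norm at most $C^j(n+2j)^j$. Hence $\psi$ is dilation analytic, and its dilates satisfy $\|\psi_{\pm i\vartheta}\|\le Ce^n$.

The function $\langle\psi_{\bar\theta},V_\theta^k\psi_\theta\rangle$ is analytic in $\theta$ and independent of $\operatorname{Re}\theta$. It is thus constant, and equals $\langle\psi,V_0^k\psi\rangle$ by the strong limit. It follows that

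$$\mathcal G(z)=\langle\psi_{\bar\theta},(z-V_\theta)^{-1}\psi_\theta\rangle$$

is meromorphic off $\Sigma$ and equals $\langle\psi,(z-V_0)^{-1}\psi\rangle$ for $|z|>1$. As $V_0$ is unitary,

$$|\mathcal G(z)|\le\frac1{|z|-1}\quad(|z|>1),\qquad|\mathcal G(z_0(1+2\delta))|\ge\frac1{4\delta}. \tag{5.3}$$

We show that $\mathcal G$ has a pole within $\sqrt\delta$ of $z_0$.

*An upper bound.* By (3.2) and (3.4), $|z_0-1|\ge n^{-30}$. The form of $\Sigma$ then gives $\operatorname{dist}(z_0,\Sigma)\ge cn^{-33}$.

Let $\mathbb B$ be the disc with center $n^5z_0$ and radius $n^5-1+n^{-70}$. Even after its radius is increased by $n^{-70}$, it meets the closed unit disc only within $3n^{-35}$ of $z_0$. Thus $\operatorname{dist}(\mathbb B,\Sigma)\ge n^{-70}$.

Put $T(z)=(V_\theta-V^0_\theta)(z-V^0_\theta)^{-1}$, and let $\mathcal D(z)=\det_4(1-T(z))$ be the regularized determinant. Both $|\mathcal D|$ and $\|\mathcal D\,(1-T)^{-1}\|$ are at most $C\exp(C\|T\|_4^4)$ [21]. By (5.2), $\mathcal D$ and $\mathcal D\mathcal G$ are analytic and bounded by $\exp(n^C)$ on $\mathbb B$. At the center, $\|T\|_4\le C/n$, so $|\mathcal D|\ge1/2$ there.

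Jensen's formula bounds by $n^C$ the number of zeros of $\mathcal D$ in the concentric disc whose radius is smaller by $n^{-70}/2$. We can therefore choose a circle $|z-z_0|=r$, with $\sqrt\delta/2\le r\le\sqrt\delta$, at distance at least $n^{-C}\sqrt\delta$ from these zeros. Divide out the zeros by Blaschke factors and apply Harnack's inequality. Since $\ln(1/\delta)\le n$, this gives $|\mathcal D|\ge\exp(-n^C)$ on the circle.

Suppose that $\mathcal G$ has no pole inside the circle. The maximum principle then gives $|\mathcal G|\le\exp(n^{C_2})$ throughout its interior, for some $C_2$.

*The contradiction.* Write $z=z_0(1+w)$ and put $v=rn^{-C_2}$, so that $v>2\delta$. Consider the domain $\{|w|<r,\ \operatorname{Re}w<v\}$. On its straight edge, (5.3) gives $|\mathcal G|\le1/v$. Its circular arc has harmonic measure at most $Cv/r$ as seen from $w=2\delta$, by comparison with a half-disc on the straight edge.

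Subharmonicity of $\ln|\mathcal G|$ now yields

$$|\mathcal G(z_0(1+2\delta))|\le C/v\le Cn^{C_2}\delta^{-1/2}.$$

For large $n$ this contradicts (5.3).

Hence $\mathcal G$ has a pole within $e^{-J/4}$ of $z_0$. The pole is an eigenvalue of $V_\theta$, and it lies in the closed unit disc by (5.3). Since $\Lambda=o(J)$, the bounds in (b) follow. By (3.2) and (3.4), the points $z_0$ for different $m$ are at least $n^{-30}$ apart, so the resonances are distinct. ∎
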